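\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\pmod #1{\ ({\rm{mod}}\ #1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Small gaps between Piatetski-Shapiro primes]{A short proof of small gaps between Piatetski-Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<c<9/8$ and $m\geq1$. Li and Pan proved that infinitely often at least $m+1$ of
$$
[n^c],\ [(n+1)^c],\ \ldots,\ [(n+k_0)^c]
$$
are prime, provided that $k_0\geq e^{Cm}$ with $C=C(c)$. We give a short proof, which works in one interval where almost all gaps of the sequence $[n^c]$ are equal.
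\end{abstract}
\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes. Goldston, Pintz and Y\i ld\i r\i m \cite{GPY09} showed in 2009 that $(p_{k+1}-p_k)/\log p_k$ takes arbitrarily small values, and in 2014 Zhang \cite{Zh14} obtained bounded gaps. Soon afterwards Maynard \cite{Ma15}, and independently Tao, proved that
$$
\liminf_{k\to\infty}(p_{k+m}-p_k)<\infty
$$
for every $m$. Their method applies to many special sets of primes, such as those in Beatty sequences \cite{CPS15}. In \cite{Ma16}, Maynard formulated it for any set of integers which, together with the primes in its relevant translates, is well distributed in arithmetic progressions.

For $c>1$, put
$$
\gamma=1/c,\qquad \N^c=\{[n^c]:\,n\in\N\}.
$$
Piatetski-Shapiro \cite{PS53} proved in 1953 that $\N^c$ has $(1+o(1))x^\gamma/\log x$ primes up to $x$ when $c<12/11$. Rivat and Wu \cite{RW01} obtained a lower bound of this order for $c<243/205$. Consecutive members of $\N^c$ near $x$ are about $cx^{1-\gamma}$ apart, so the analogue of bounded gaps is to find several primes among boundedly many consecutive members. Li and Pan \cite{LP16} achieved this in 2016, and the purpose of this note is to give a simpler proof of their theorem.

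\begin{theorem}[Li and Pan]\label{main}
For each $c\in(1,9/8)$ there is a constant $C>0$ with the following property. Whenever $m\geq1$ and $k_0\geq e^{Cm}$, at least $m+1$ of the numbers
$$
[n^c],\ [(n+1)^c],\ \ldots,\ [(n+k_0)^c]
$$
are prime for infinitely many $n$.
\end{theorem}

The proof in \cite{LP16} is the only earlier one that we know. It starts from the observation, which we also use, that these numbers form an arithmetic progression when $cn^{c-1}$ is just above an integer and $n^c$ is not too near one. The common difference varies with $n$, and Li and Pan rebuild the sieve to allow for this. They need four smooth cutoffs, a Fourier expansion of the difference, and a treatment of sieve moduli with common factors. They also need two estimates for exponential sums over primes, one of which is obtained by adapting a proof of Balog and Friedlander \cite{BF92}.

We fix the difference instead. For an integer $d$, let $\cB$ consist of the terms $[n^c]$ for which $cn^{c-1}$ is just above $d$. Almost every gap in $\cB$ equals $d$, so
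$$
\cB+d,\ \cB+2d,\ \ldots,\ \cB+k_0d\quad\text{are all almost equal to }\cB.
$$
Hence Maynard's theorem applies as it stands, with shifts that are multiples of $d$, once $\cB$ and the primes in $\cB$ are known to be well distributed. A single good $d$ is enough, and we find it by averaging. This takes one exponential sum estimate, with the plain phase $hn^\gamma$, which we prove in full for all $c<9/8$.

None of the results that we quote concerns $\N^c$. Apart from Maynard's theorem and textbook tools, we use a weak form of the Bombieri--Vinogradov theorem for ordinary primes in short intervals. This is the price of fixing $d$, since \cite{LP16} needs only the Siegel--Walfisz theorem at the corresponding point.

Several ingredients have precedents. Maynard himself combined his theorem with the short interval result in \cite{Ma16}. Local linear approximation of $[n^c]$ was used by Spiegelhofer \cite{Sp14}, and Wijaya \cite{Wi26} uses tangents of integer slope to produce large gaps between Piatetski-Shapiro primes. Our Type II estimate is a Weyl shift followed by the double large sieve, which is the method of Fouvry and Iwaniec \cite{FI89}; see \cite{He83,LR92} for related arguments about $\N^c$. Guo and Guo \cite{GG26} count Piatetski-Shapiro primes asymptotically in every short interval, for a smaller range of $c$.

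The interval is chosen in Section 2, and Theorem \ref{main} is deduced in Section 3. Throughout, $X$ is a sufficiently large integer and $L=\log X$. We write $e(t)=\exp(2\pi it)$ and $\{t\}=t-[t]$, and $n\sim N$ means $N<n\leq2N$. For a set $\cA$ of real numbers, $\cA(q,a)$ is the set of integers in $\cA$ congruent to $a$ modulo $q$. Implied constants may depend on $c$, and in Section 3 also on $m$ and $k_0$.

\section{The Piatetski-Shapiro primes in a short interval}

Since $8/9<\gamma<1$, we may define $\delta\in(0,1/36)$ and $H$ by
$$
\gamma=\frac89+4\delta,\qquad H=X^{1-\gamma+\delta}=X^{1/9-3\delta}.
$$
In this section $m$ is only a summation variable. We begin with the double large sieve and a spacing estimate.

\begin{lemma}\label{dls}
Let $(u_i)$ and $(v_j)$ be finite families of real numbers with $|u_i|\leq U$ and $|v_j|\leq V$, and let $|z_j|\leq1$. Then
$$
\bigg|\sum_i\sum_jz_je(u_iv_j)\bigg|^2\ll(1+UV)E_1E_2,
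$$
where $E_1$ counts the pairs $(i,i')$ with $|u_i-u_{i'}|\leq1/V$, and $E_2$ counts the pairs $(j,j')$ with $|v_j-v_{j'}|\leq1/U$.
\end{lemma}
\begin{proof}
See \cite[Lemma 2.4]{BI86} or \cite[Proposition 1]{FI89}.
\end{proof}

\begin{lemma}\label{spacing}
Let $\kappa\neq0$, $K,N\geq1$ and $\Delta>0$. The number of solutions of
$$
|k_1n_1^\kappa-k_2n_2^\kappa|\leq\Delta KN^\kappa,\qquad 1\leq k_1,k_2\leq K,\quad n_1,n_2\sim N,
$$
is $\ll_\kappa KN\log^2(2KN)+\Delta K^2N^2$.
\end{lemma}
\begin{proof}
We follow \cite[Lemma 1]{FI89}. By symmetry, assume that $k_2\leq k_1$. Let $K_1\leq k_1<2K_1$, where $K_1\leq K$ is a power of $2$. Then
$$
|k_2/k_1-(n_1/n_2)^\kappa|\ll\Delta K/K_1.
$$
Fix $u=\gcd(k_1,k_2)$ and $v=\gcd(n_1,n_2)$, so that the two ratios determine the solution. There are $O(K_1^2/u^2)$ values of $k_2/k_1$, spaced $\gg u^2/K_1^2$ apart, and $O(N^2/v^2)$ values of $(n_1/n_2)^\kappa$, spaced $\gg v^2/N^2$ apart. Either value may be chosen first, so the number of solutions is
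$$
\ll\min\bigg\{\frac{K_1^2}{u^2},\frac{N^2}{v^2}\bigg\}+\frac{\Delta K}{K_1}\cdot\frac{K_1^2N^2}{u^2v^2}
\leq\frac{K_1N}{uv}+\frac{\Delta KK_1N^2}{u^2v^2}.
$$
Now sum over $u$, $v$ and $K_1$.
\end{proof}

The restriction $c<9/8$ comes from the next lemma.

\begin{lemma}\label{expsum}
Let $\cI$ be a family of at most $H$ disjoint intervals in $(X,2X]$, and let $w=1$ or $w=\Lambda$. For every residue class $a$ modulo $q$,
$$
\sum_{I\in\cI}\sum_{1\leq h\leq H}\bigg|\sum_{n\in I(q,a)}w(n)e(hn^\gamma)\bigg|\ll qX^{1-\delta}.
$$
\end{lemma}
\begin{proof}
Let $f^\flat$ and $f^\sharp$ be the parts of an arithmetic function $f$ supported on $n\leq X^{1/3}$ and on $n>X^{1/3}$. On $(X,2X]$, Vaughan's identity \cite[Chapter 24]{Da00} reads
$$
\Lambda=\mu^\flat*\log-(\mu^\flat*\Lambda^\flat)*1+\mu^\sharp*(\Lambda^\sharp*1).
$$
The function $\mu^\flat*\Lambda^\flat$ vanishes beyond $X^{2/3}$, and we split it at $X^{1/3}$. Then, apart from factors $O(L)$, the inner sum is a combination of four sums
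$$
\sum_{mn\in I(q,a)}\alpha_m\beta_ne(hm^\gamma n^\gamma),\qquad|\alpha_m|\leq1.
$$
Each is either of Type I, with $m\leq X^{1/3}$ and $\beta_n=1$ or $\beta_n=\log n$, or of Type II, with $m,n>X^{1/3}$ and $|\beta_n|\leq1$. The case $w=1$ is a Type I sum with $m=1$. It suffices to show that each type contributes $O(qL^2X^{1-2\delta})$.

\medskip\noindent\emph{Type I.}
Fix $I$, $h$ and $m$, and detect the congruence by additive characters. This adds a linear term to the phase, whose second derivative in $n$ has size $\lambda=hm^2X^{\gamma-2}<1$. By van der Corput's estimate \cite[Theorem 2.2]{GK91} and partial summation, the sum over $n$ is
$$
\ll L\bigg(\frac{|I|}m\lambda^{1/2}+\lambda^{-1/2}\bigg)
=L\bigg(|I|h^{1/2}X^{\gamma/2-1}+\frac{X^{1-\gamma/2}}{mh^{1/2}}\bigg).
$$
Since $\sum_I|I|\leq X$, the total over $I$, $h$ and $m$ is
$$
\ll LH^{3/2}\big(X^{1/3+\gamma/2}+LX^{1-\gamma/2}\big)\ll H^{3/2}X^{5/6}\leq X^{1-4\delta}.
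$$

\medskip\noindent\emph{Type II.}
Split the sum into $O(L)$ ranges $m\sim M$, $n\sim N$, where $MN\asymp X$ and $M,N\geq X^{1/3}$. By symmetry we may take $M\leq N$, and then
\begin{equation}\label{MN}
M\ll X^{1/2},\qquad N\ll X^{2/3}.
\end{equation}
At the cost of a factor $q$, fix the class of $m$ modulo $q$ and absorb the congruence into $\beta_n$. It remains to prove that
\begin{equation}\label{goal}
S:=\sum_{h\leq H}\sum_{m\sim M}\sum_{I\in\cI}\bigg|\sum_{n:\,mn\in I}\beta_ne(hm^\gamma n^\gamma)\bigg|\ll LX^{1-2\delta},
\end{equation}
where $|\beta_n|\leq1$, and $\beta_n=0$ unless $n\sim N$.

Put $Q=[X^{2/9}]$. Shifting the range of $n$ by $l\leq Q$ changes the inner sum by $O(Q)$. We average over $l$ and use the disjointness of the intervals to get
$$
S\leq S_1+O(H^2MQ),\qquad
S_1=\frac1Q\sum_{h\leq H}\sum_{m\sim M}\sum_{n\leq2N}\bigg|\sum_{l=1}^Q\beta_{n+l}e\big(hm^\gamma(n+l)^\gamma\big)\bigg|.
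$$
The intervals have disappeared, and the error is $\ll X^{17/18}\leq X^{1-2\delta}$. By Cauchy's inequality,
\begin{equation}\label{cauchy}
S_1^2\ll\frac{HX}Q\big(HX+|T|\big),
\end{equation}
where
$$
T=\sum_{h\leq H}\sum_{m\sim M}\sum_{\substack{n_1,n_2\sim N\\0<n_1-n_2<Q}}
\Big(1-\frac{n_1-n_2}Q\Big)\beta_{n_1}\overline{\beta_{n_2}}\,e\big(hm^\gamma(n_1^\gamma-n_2^\gamma)\big).
$$
Apply Lemma \ref{dls} to the families $hm^\gamma$ and $n_1^\gamma-n_2^\gamma$, with
$$
U=H(2M)^\gamma,\qquad V=QN^{\gamma-1},\qquad UV\asymp X^\delta QM.
$$
Lemma \ref{spacing}, with $\kappa=\gamma$ and $\Delta\asymp1/(QM)$, gives
$$
E_1\ll HML^2+H^2M/Q\ll HML^2.
$$
For $E_2$, describe the pair $(n_1,n_2)$ by $l=n_1-n_2\leq Q$ and $s=n_1+n_2\sim2N$. Taylor's formula at the midpoint shows that
$$
n_1^\gamma-n_2^\gamma=\gamma l(s/2)^{\gamma-1}+O(VQ^2/N^2).
$$
So Lemma \ref{spacing}, with $\kappa=\gamma-1$ and $\Delta\asymp1/(QM)+Q^2/N^2$, gives
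$$
E_2\ll QNL^2+\frac{QN^2}M+Q^4\ll\frac{QL^2}{M^2}\big(MN^2+M^2Q^3\big)\ll\frac{QL^2X^{5/3}}{M^2},
$$
where we used $M\leq N$ and then \eqref{MN}. Therefore $|T|^2\ll L^4HQ^2X^{5/3+\delta}$, and \eqref{cauchy} becomes
$$
S_1^2\ll H^2X^{16/9}+L^2H^{3/2}X^{11/6+\delta/2}=X^{2-6\delta}+L^2X^{2-4\delta}.
$$
This proves \eqref{goal}.
\end{proof}

To pass from exponential sums to $\N^c$, we use the Erd\H{o}s--Tur\'an inequality in the following form.

\begin{lemma}\label{ET}
For $0<\tau<1$ and finitely many real numbers $t_n$ with weights $w_n\geq0$,
$$
\sum_{\{t_n\}\leq\tau}w_n-\tau\sum_nw_n\ll\frac1H\sum_nw_n+\Big(\tau+\frac1H\Big)\sum_{1\leq h\leq H}\bigg|\sum_nw_ne(ht_n)\bigg|.
$$
\end{lemma}
\begin{proof}
The indicator function of $[0,\tau]$ modulo $1$ lies between Selberg's two trigonometric polynomials of degree at most $H$. Their constant terms are $\tau+O(1/H)$ and their other coefficients are $O(\tau+1/H)$; see \cite[Chapter 1]{Mo94}. Evaluate at $t_n$, multiply by $w_n$ and sum.
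\end{proof}

Now set
$$
\sigma=\delta/7,\qquad\rho=X^{-2\sigma},\qquad Y=\rho X^\gamma,\qquad g(t)=ct^{1-\gamma}.
$$
Thus $g(t)$ is the approximate spacing of $\N^c$ near $t$. For a positive integer $d$, define $x_d$ by $g(x_d)=d$, and let
$$
I_d=(x_d,x_d+Y].
$$
Let $\cD$ be the set of $d$ with $I_d\subset(X,2X)$. Then $\#\cD\asymp X^{1-\gamma}$, and $d\asymp X^{1-\gamma}$ for $d\in\cD$. Since $0<g'\ll X^{-\gamma}$ on $[X,3X]$, every $d\in\cD$ satisfies
\begin{equation}\label{slope}
d\leq g(t)\leq d+O(\rho)\qquad(x_d\leq t\leq x_d+Y+1).
\end{equation}
In particular, these intervals $I_d$ are disjoint.

\begin{proposition}\label{good}
There is $d\in\cD$ such that $\cB=\N^c\cap I_d$ satisfies
$$
\sum_{n\in\cB(q,a)}w(n)=\frac1d\sum_{n\in I_d(q,a)}w(n)+O\Big(\frac{\rho LY}d\Big)
$$
for both $w=1$ and $w=\Lambda$, all $q\leq X^\sigma$ and all $a$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{expsum} to the intervals $I_d$ with $d\in\cD$. Summing over both $w$, all $q\leq X^\sigma$ and all $a$ modulo $q$ gives a total of $O(X^{1-\delta+3\sigma})=O(\rho^2X)$. Hence some $d\in\cD$ satisfies
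\begin{equation}\label{oned}
\sum_{1\leq h\leq H}\bigg|\sum_{n\in I_d(q,a)}w(n)e(hn^\gamma)\bigg|\ll\frac{\rho^2X}{\#\cD}\ll\rho Y
\end{equation}
for all these $w$, $q$ and $a$ at once.

An integer $n$ belongs to $\N^c$ exactly when $[n^\gamma,(n+1)^\gamma)$ contains an integer, that is, when
$$
\{-n^\gamma\}<(n+1)^\gamma-n^\gamma.
$$
The derivative of $t^\gamma$ is $1/g(t)$, so by \eqref{slope} the right side is $(1+O(\rho))/d$ for $n\in I_d$. Thus $\cB$ lies between two sets of the form $\{n\in I_d:\{-n^\gamma\}\leq\tau\}$, each with a constant $\tau=(1+O(\rho))/d$. Apply Lemma \ref{ET} to both, with $n$ running over $I_d(q,a)$. The total weight is $O(LY)$ and $1/H\ll\rho/d$, so the result follows from \eqref{oned}.
\end{proof}

\section{The proof of Theorem \ref{main}}

We need two known results about primes. The first is a special case of Maynard's theorem, in which the set $\cA$ may be sparse and may depend on $X$.

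\begin{lemma}\label{maynard}
For $0<\theta<1$ there is $C_0=C_0(\theta)\geq1$ such that the following holds whenever $k\geq C_0$ and $X$ is large in terms of $k$ and $\theta$. Let $b_1,\ldots,b_k\in[1,X]$ be distinct integers which omit a residue class modulo every prime. Let $\cA\subset[X,2X)$ be a nonempty set of integers, and let $\cP_i$ be the set of primes in $\cA+b_i$. Assume that

\medskip\noindent{\rm(i)} $\#\cA(q,a)\leq2\#\cA/q$ for all $q\leq X^\theta$ and all $a$, and
$$
\sum_{q\leq X^\theta}\max_a\bigg|\#\cA(q,a)-\frac{\#\cA}q\bigg|\leq\frac{\#\cA}{L^{100k^2}};
$$
{\rm(ii)} for each $i$, we have $\#\cP_i\geq\#\cA/(2L)$ and
$$
\sum_{q\leq X^\theta}\max_{(a,q)=1}\bigg|\#\cP_i(q,a)-\frac{\#\cP_i}{\phi(q)}\bigg|\leq\frac{\#\cP_i}{L^{100k^2}}.
$$
Then for some $n\in\cA$, at least $C_0^{-1}\log k$ of $n+b_1,\ldots,n+b_k$ are prime.
\end{lemma}
\begin{proof}
This is \cite[Theorem 3.1]{Ma16} for the forms $n+b_i$ and the set of all primes, with $\alpha=1$, $B=1$ and $\delta=1/2$ in the notation used there.
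\end{proof}

\begin{lemma}\label{BV}
For every $B>0$, uniformly for $x\geq2$ and $x^{7/8}\leq y\leq x$,
$$
\sum_{q\leq x^{1/100}}\max_{(a,q)=1}\bigg|\sum_{\substack{x<n\leq x+y\\n\equiv a\pmod q}}\Lambda(n)-\frac y{\phi(q)}\bigg|\ll_B\frac y{(\log x)^B}.
$$
\end{lemma}
\begin{proof}
See \cite{PPS84} or \cite{Ti87}, where much wider ranges are obtained.
\end{proof}

Take $C_0=C_0(\sigma)$ and $k=\lceil e^{C_0(m+1)}\rceil$. Let $h_1<\cdots<h_k$ be the first $k$ primes exceeding $k$. Chebyshev's estimate bounds $h_k$ by an absolute constant times $k\log k$. So $h_k\leq e^{Cm}$, where $C$ depends only on $C_0$, and hence only on $c$. Fix $k_0\geq e^{Cm}$.

Let $d$ and $\cB$ be as in Proposition \ref{good}, and put $Z=Y/d$. Then $\rho Z\gg X^{7/9}$, and the case $w=1$, $q=1$ of that proposition gives $\#\cB=(1+o(1))Z$. Define
$$
\cA=\big\{[r^c]:\ r\in\N,\ [(r+j)^c]=[r^c]+jd\in I_d\ \text{ for }0\leq j\leq k_0\big\}.
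$$

\begin{proposition}\label{shift}
For $0\leq j\leq k_0$, the set $\cA+jd$ is contained in $\cB$ and omits only $O(\rho Z)$ of its elements.
\end{proposition}
\begin{proof}
The inclusion holds by definition, so it suffices to bound $\#\cB-\#\cA$. Write $\cB=\{[r^c]:r_0\leq r\leq r_1\}$. The derivative of $t^c-dt$ is $g(t^c)-d$, which by \eqref{slope} is nonnegative and $O(\rho)$ on $[r_0,r_1]$. Hence the integers $[r^c]-dr$ are nondecreasing in this range, and their total increase is $O(\rho Z+1)=O(\rho Z)$. They therefore change value only $O(\rho Z)$ times. Each change excludes at most $k_0$ elements of $\cB$ from $\cA$, and the endpoint $r_1$ excludes at most $k_0$ more.
\end{proof}

We apply Lemma \ref{maynard} to $\cA$, with $\theta=\sigma$ and $b_i=h_id\leq X$. These shifts omit a class modulo every prime $p$. Indeed, they omit the class $1$ if $p\mid d$, they omit the class $0$ if $p\nmid d$ and $p\leq k$, and there are fewer than $p$ of them if $p>k$.

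For $q\leq X^\sigma$, Proposition \ref{good} with $w=1$ and Proposition \ref{shift} give
$$
\#\cA(q,a)=\frac Zq+O(\rho LZ)=\frac{\#\cA}q+O(\rho LZ),
$$
where the second equality uses the case $q=1$ of the first. Since $X^\sigma\rho=X^{-\sigma}$, both parts of (i) follow.

Next take $w=\Lambda$. On $I_d$ we have $\log n=\log x_d+O(\rho)$, and the higher prime powers contribute $O(X^{1/2}L)=O(\rho Z)$. As $h_i\leq k_0$, the same two propositions give
$$
\#\cP_i(q,a)=\frac1{d\log x_d}\sum_{n\in I_d(q,a)}\Lambda(n)+O(\rho LZ)\qquad(q\leq X^\sigma).
$$
We have $Y\geq X^{8/9}$ and $\sigma<1/100$, so Lemma \ref{BV} applies to $I_d$. With $B=100k^2+3$ it yields
$$
\sum_{q\leq X^\sigma}\max_{(a,q)=1}\bigg|\#\cP_i(q,a)-\frac Z{\phi(q)\log x_d}\bigg|\ll\frac Z{L^B}.
$$
The term $q=1$ shows that
$$
\#\cP_i=\frac Z{\log x_d}+O\Big(\frac Z{L^B}\Big)=(1+o(1))\frac{\#\cA}L.
$$
Since $\sum_{q\leq X}1/\phi(q)\ll L$, replacing $Z/\log x_d$ by $\#\cP_i$ in the preceding sum costs $O(ZL^{1-B})$. This proves (ii).

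Lemma \ref{maynard} now provides $[r^c]\in\cA$ such that at least $C_0^{-1}\log k\geq m+1$ of the numbers
$$
[r^c]+h_id=[(r+h_i)^c],\qquad1\leq i\leq k,
$$
are prime. Here $h_i\leq k_0$ and $r>X^\gamma$. As $X$ is arbitrarily large, Theorem \ref{main} follows.\qed

\begin{Rem}
Lemma \ref{maynard} could equally be applied with any fixed $\theta\in(0,\sigma]$, and $\sigma=(\gamma-8/9)/28$ increases as $c$ decreases. So for each $c_1<9/8$, a single constant $C$ serves for all $c\in(1,c_1]$. The constant produced by the argument of \cite{LP16} grows like $1/(c-1)$ as $c\to1$.
\end{Rem}

\end{document}
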